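# Ground states and infinitely many solutions of indefinite Schrödinger equations by a fixed-point iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Paiva, Kryszewski and Szulkin proved that $-\Delta w+V(x)w=f(x,w)$ has a ground state, and infinitely many geometrically distinct solutions if $f$ is odd, when $f$ is superlinear and subcritical and $f(x,t)/|t|$ is merely nondecreasing. We give a short, self-contained proof of their theorems, for the periodic problem and for bounded domains. The proof iterates one explicit energy-decreasing map. Beyond basic functional analysis it uses only Lions' vanishing lemma and the Borsuk–Ulam theorem.

## 1. Introduction

We study
$$-\Delta w+V(x)w=f(x,w),\qquad w\in E, \tag{1}$$
in two settings.

- **(P)** $\Omega=\mathbb R^N$ and $E=H^1(\mathbb R^N)$. The functions $V\in L^\infty$ and $f$ are 1-periodic in $x_1,\dots,x_N$, and $0\notin\sigma(-\Delta+V)$.
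- **(B)** $\Omega\subset\mathbb R^N$ is a bounded domain, $E=H^1_0(\Omega)$, and $V\equiv-\lambda$ with $\lambda\in\mathbb R$ arbitrary.

Put $F(x,t)=\int_0^tf(x,s)\,ds$. Let $2^*=2N/(N-2)$ if $N\ge3$, and $2^*=\infty$ otherwise. We assume:

- **(F1)** $f$ is continuous and $|f(x,t)|\le C(1+|t|^{p-1})$ for some $p\in(2,2^*)$.
- **(F2)** $f(x,t)=o(t)$ as $t\to0$, uniformly in $x$.
- **(F3)** $F(x,t)/t^2\to\infty$ as $|t|\to\infty$, uniformly in $x$.
- **(F4)** $t\mapsto f(x,t)/|t|$ is nondecreasing on $(-\infty,0)$ and on $(0,\infty)$.

The solutions of (1) are the critical points of the energy
$$\Phi(w)=\frac12\int_\Omega(|\nabla w|^2+Vw^2)\,dx-I(w),\qquad I(w)=\int_\Omega F(x,w)\,dx .$$
A *ground state* is a solution of least energy among all nonzero solutions.

**Theorem.** *Assume (F1)–(F4).*

*(a) In both settings, (1) has a ground state.*

*(b) In setting (P), if $f$ is odd in $t$, there is an infinite sequence of nonzero solutions, none of which is a real multiple of a $\mathbb Z^N$-translate of another.*

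*(c) In setting (B), if $f$ is odd in $t$, there are pairwise non-proportional solutions $w_n$ with $\Phi(w_n)\to\infty$ and $\|w_n\|_{L^\infty}\to\infty$.*

This contains Theorems 1.1 and 1.2 of de Paiva, Kryszewski and Szulkin [PKS]. Real multiples appear in the statement because (F4) does not exclude whole segments $\{sw:\sigma\le s\le\tau\}$ of solutions, and [PKS] counts such a segment as one solution.

### Previous proofs

Szulkin and Weth [SW] treated strictly increasing $f(x,t)/|t|$ by means of the Nehari–Pankov manifold. Under (F4), Liu [Liu] obtained the ground state in (P).

Under (F4) the projection onto the Nehari–Pankov set may be multivalued. The proof in [PKS] therefore uses Clarke's subdifferential, Ekeland's principle and a nonsmooth pseudo-gradient flow. It then adapts from [SW] the discreteness of Palais–Smale sequences, a deformation lemma and a genus minimax scheme.

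The simplest later proof I know for (P) is that of Bieganowski and Mederski [BM], which builds on Mederski, Schino and Szulkin [MSS] and covers more general nonlinearities. It avoids nonsmooth analysis by maximizing over the negative spectral space. It then uses the mountain pass theorem, discreteness of Cerami sequences, a pseudo-gradient flow, a deformation argument and Benci's pseudoindex. The more recent theory in [BBS], surveyed in [Bi], also rests on discreteness, deformation and a pseudoindex.

These later papers distinguish solutions only up to translation. A single segment of solutions would satisfy their conclusion, so their statements do not imply (b).

### What is new

The contribution is the proof. We construct a continuous map $T$ whose fixed points correspond to solutions, and a reduced energy $J$, such that
$$J(Tu)\le J(u)-\tfrac12\|Tu-u\|^2 .$$
This inequality replaces pseudo-gradient fields, flows, deformation lemmas and Ekeland's principle. We never differentiate $J$.

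For multiplicity, one application of the Borsuk–Ulam theorem to consecutive iterates (Lemma 6) replaces index theory and minimax values. A labelling of almost fixed points by the digits $0,\pm1$ replaces discreteness of Palais–Smale sequences, and it is unaffected by segments of solutions.

As a by-product, the hypothesis "$f(x,t)\ne0$ for $t\neq0$", imposed in [PKS, Theorem 1.2(ii)] when $\lambda$ is an eigenvalue, is not needed.

Several ingredients are borrowed, and we prove them in the form we need.

- Maximizing over the nonpositive spectral space is the saddle point reduction [Am], used in this context in [MSS, BM].
- Lemma 1 is a form of an inequality in [SW, Liu]. The vanishing arguments in Lemmas 2 and 4 follow [Je, SW].
- The iteration is an instance of the difference-of-convex algorithm [PL].
- The boundary of the basin of attraction of $0$ has been used for flows, for example in [LS, WW].
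- Compactness of Palais–Smale sequences whose steps tend to zero goes back to [CES]. The weak norm in Section 5 is of the kind used in [KS].

## 2. Preliminaries

Split $E=E^+\oplus E^0\oplus E^-$ according to the positive, zero and negative spectrum of $-\Delta+V$. Then $\dim E^+=\infty$ and $\dim E^0<\infty$. For a suitable equivalent inner product the splitting is orthogonal and
$$\Phi(w)=\tfrac12\|w^+\|^2-\Gamma(w),\qquad \Gamma(w):=\tfrac12\|w^-\|^2+I(w).$$

Write $\tau_kw=w(\cdot-k)$, where $k\in\mathbb Z^N$ in (P), and only $k=0$ is allowed in (B). These *translations* are isometries that preserve $I$ and the splitting. In (P), $\tau_kw\rightharpoonup0$ as $|k|\to\infty$.

A bounded sequence $(z_n)$ in $E$ *vanishes* if $\tau_{k_n}z_n\rightharpoonup0$ for every sequence $(k_n)$. In (B) this just means $z_n\rightharpoonup 0$. If a bounded sequence does not vanish, then suitable translates of a subsequence have a nonzero weak limit.

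By (F1) and (F2), for each $\varepsilon>0$,
$$|f(x,t)|\le\varepsilon|t|+C_\varepsilon|t|^{p-1}. \tag{2}$$
We use three standard facts.

**(S1)** $I\in C^1(E)$, and $I(w)=o(\|w\|^2)$ as $w\to0$. Both $I$ and $\nabla I$ are bounded on bounded sets, and $w_n\rightharpoonup w$ implies $\nabla I(w_n)\rightharpoonup\nabla I(w)$. This follows from (2) and the Sobolev and Rellich theorems.

**(S2)** If $(z_n)$ vanishes and $(w_n)$ is bounded, then $I(z_n)\to0$ and $I'(w_n)z_n\to0$.

By (2) and Hölder's inequality, it suffices to know that $z_n\to0$ in $L^p$. In (B) this is Rellich's theorem. In (P), Rellich's theorem gives $\sup_y\int_{B(y,1)}z_n^2\to0$. Lions' lemma [Wi, Lemma 1.21] says that a bounded sequence in $H^1(\mathbb R^N)$ with this property tends to $0$ in $L^p$ for $2<p<2^*$.

**(S3)** (Borsuk–Ulam [Wi, Theorem D.17].) Let $U$ be a bounded symmetric open neighbourhood of $0$ in a space of finite dimension greater than $m$. Then every odd continuous map $\partial U\to\mathbb R^m$ has a zero.

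**Lemma 1.** *The functionals $I$ and $\Gamma$ are convex and nonnegative, and $\widetilde F(x,t):=\frac12f(x,t)t-F(x,t)\ge0$. For $w,z\in E$ and $s\ge0$,*
$$s\,\Gamma'(w)z\le\Gamma(z)-\Gamma(w)+\tfrac{1+s^2}2\,\Gamma'(w)w. \tag{3}$$

*Proof.* Fix $x$ and omit it. By (F2) and (F4), $q(t)=f(t)/t$ is nonnegative, and it is nondecreasing in $|t|$ on each half-line. In particular $F\ge0$. We claim that for $t,y\in\mathbb R$ and $s\ge0$,
$$s f(t)y\le F(y)-F(t)+\tfrac{1+s^2}2f(t)t. \tag{4}$$
This is clear for $t=0$. If $t\ne0$ and $ty\ge0$, then
$$F(y)-F(t)=\int_t^yq(\xi)\xi\,d\xi\ge q(t)\frac{y^2-t^2}2\ge q(t)\Big(sty-\frac{1+s^2}2t^2\Big),$$
which is (4). If $ty<0$, combine the case $y=0$ with $sf(t)y\le0\le F(y)$.

Taking $s=1$ in (4) shows that $F$ is convex. Taking $s=y=0$ gives $\widetilde F\ge0$. Integrating (4) gives (3) for $I$. For the term $\frac12\|w^-\|^2$, inequality (3) reads $\|z^--sw^-\|^2\ge0$. ∎

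**Lemma 2.** *If $\|w_n\|\to\infty$ and $\Phi(w_n)$ is bounded below, then $\|w_n^+\|\to\infty$ and $w_n^+/\|w_n^+\|$ vanishes.*

*Proof.* With $z_n=w_n/\|w_n\|$, the hypothesis gives
$$\tfrac12\|z_n^-\|^2+\frac{I(w_n)}{\|w_n\|^2}\le\tfrac12\|z_n^+\|^2+o(1). \tag{5}$$
Suppose $(z_n)$ does not vanish. After translating and passing to a subsequence, $z_n\to z\ne0$ weakly and almost everywhere. By (F3) and Fatou's lemma, $I(w_n)/\|w_n\|^2\to\infty$, contradicting (5).

So $(z_n)$ vanishes. Hence $(z_n^+)$ vanishes and $z_n^0\to0$. Now (5) gives
$$1=\|z_n^+\|^2+\|z_n^-\|^2+o(1)\le2\|z_n^+\|^2+o(1),$$
and both claims follow. ∎

## 3. The iteration

Let $u\in E^+$. On the affine space $u+E^0+E^-$, the functional $\Gamma$ is convex and continuous, and it is coercive by Lemma 2. So it attains its minimum there. Call any minimizer $w$ a *lift* of $u$. By convexity,
$$w\text{ is a lift of }u\iff w^+=u\ \text{ and }\ \nabla\Gamma(w)\in E^+ . \tag{6}$$
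For a lift $w$ of $u$, define
$$J(u)=\Phi(w),\qquad Tu=\nabla\Gamma(w)\in E^+ .$$

Neither depends on the choice of lift. This is clear for $J$. For $T$, the convex functional $\Gamma-\langle\nabla\Gamma(w),\cdot\rangle$ attains its minimum over $E$ at $w$. It has the same value at any other lift $w'$ of $u$, so $\nabla\Gamma(w')=\nabla\Gamma(w)$.

We have $\nabla\Phi(w)=u-Tu$ for a lift $w$ of $u$. Together with (6), this shows that **the solutions of (1) are exactly the lifts of the fixed points of $T$.** Let $K$ be the set of nonzero fixed points.

Note that $J\ge\Phi$ on $E^+$, $J(0)=0$ and $T0=0$. Translations preserve $J$ and commute with $T$. If $f$ is odd, then $J$ is even and $T$ is odd.

**Lemma 3.** *If $u_n\rightharpoonup u$ in $E^+$, then $Tu_n\rightharpoonup Tu$, and any lifts $w_n$ of $u_n$ have a subsequence converging weakly to a lift of $u$. The maps $T$ and $J$ are norm continuous, and $\|Tu\|=o(\|u\|)$ as $u\to0$. Moreover,*
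$$J(Tu)\le J(u)-\tfrac12\|Tu-u\|^2, \tag{7}$$
$$J(su)\le J(u)+\tfrac{1-s^2}2\langle Tu-u,u\rangle\qquad(s\ge0). \tag{8}$$

*Proof.* Let $u_n\rightharpoonup u$. Since $\Phi(w_n)\ge\Phi(u_n)$ is bounded below, $(w_n)$ is bounded by Lemma 2. Along a subsequence, $w_n\rightharpoonup w$. By (S1) and (6), $w$ is a lift of $u$ and $Tu_n\rightharpoonup Tu$. If moreover $u_n\to u$, the convexity of $I$ gives
$$\|w_n^--w^-\|^2\le\langle\nabla\Gamma(w_n)-\nabla\Gamma(w),w_n-w\rangle=\langle Tu_n-Tu,u_n-u\rangle\to0 .$$
As $\dim E^0<\infty$, we get $w_n\to w$, so $Tu_n\to Tu$ and $J(u_n)\to J(u)$. The argument applies to every subsequence, so the conclusions about $T$ and $J$ hold for the whole sequence.

Now let $w$ be a lift of $u$. If $h\in E^+$ and $\|h\|=\|u\|$, convexity gives
$$\langle Tu,h\rangle=\Gamma'(w)(u+h-w)\le\Gamma(u+h)-\Gamma(w)\le I(u+h)=o(\|u\|^2).$$
Hence $\|Tu\|=o(\|u\|)$.

If $z$ is a lift of $Tu$, convexity gives $\Gamma(z)\ge\Gamma(w)+\langle Tu,Tu-u\rangle$. Subtracting both sides from $\frac12\|Tu\|^2$ yields (7).

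If $z$ is a lift of $su$, then (3) gives $\Gamma(z)\ge\Gamma(w)-\frac{1-s^2}2\langle Tu,u\rangle$. Subtracting both sides from $\frac12\|su\|^2$ yields (8). ∎

Fix $r>0$ such that $\|Tu\|\le\frac12\|u\|$ whenever $\|u\|\le r$. We work on the sets
$$X=\{u\in E^+:\ \|T^nu\|\ge r\text{ and }J(T^nu)\ge0\text{ for all }n\ge0\},\qquad X_d=X\cap\{J\le d\}.$$
They are closed, and invariant under $T$ and under translations. By (8) with $s=0$, we have $J\ge0$ on $K$. Hence $K\subset X$, and $K$ is closed. Summing (7) gives
$$\sum_{n\ge0}\|T^{n+1}u-T^nu\|^2\le2d\qquad(u\in X_d). \tag{9}$$

**Lemma 4.** *(i) Let $W\neq\{0\}$ be a finite-dimensional subspace of $E^+$. Then $X\cap W$ is compact. It contains the boundary, in $W$, of a bounded open neighbourhood of $0$ in $W$, which is symmetric if $f$ is odd. In particular $X\ne\emptyset$.*

*(ii) Each $X_d$ is bounded.*

*Proof.* (i) Unit vectors in $W$ cannot tend weakly to $0$. So Lemma 2, applied to lifts, shows that $W\cap\{J\ge0\}$ is bounded. Hence $X\cap W$ is compact.

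The set $A=\{u\in E^+:\|T^nu\|<r\text{ for some }n\ge0\}$ is open, contains $0$, and is symmetric if $f$ is odd. For $u\in A$ we have $T^nu\to0$, so $J(T^nu)$ decreases to $0$. By continuity, $J\circ T^n\ge0$ on $\overline A$ for all $n\ge0$. Thus $A\cap W$ is bounded, and its boundary in $W$ lies in $\overline A\setminus A\subset X$.

(ii) We first show that there is $R$ such that
$$u\in X_d,\ \ \|u\|\ge R\quad\Longrightarrow\quad\langle Tu-u,u\rangle\ge1. \tag{10}$$
Otherwise there are $u_n\in X_d$ with $\|u_n\|\to\infty$ and $\langle Tu_n-u_n,u_n\rangle<1$. By Lemma 2, $z_n=u_n/\|u_n\|$ vanishes. For fixed $\rho>0$ and large $n$, (S2) and (8) with $s=\rho/\|u_n\|\le1$ give
$$\tfrac12\rho^2+o(1)=\Phi(\rho z_n)\le J(\rho z_n)\le d+\tfrac12 .$$
This is false for large $\rho$, which proves (10).

Suppose now that $u\in X_d$ and $\|u\|\ge R$. Put $u_n=T^nu$ and $\delta_n=\|u_{n+1}-u_n\|$. By (10) and induction, for all $n$,
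$$\|u_{n+1}\|^2\ge\|u_n\|^2+2\qquad\text{and}\qquad\delta_n\|u_n\|\ge1 .$$
The first inequality gives $\|u_n\|\to\infty$. The second gives
$$\|u_{n+1}\|\le\|u_n\|+\delta_n\le(1+\delta_n^2)\|u_n\|,$$
so $\|u_n\|\le e^{2d}\|u\|$ by (9). This is a contradiction. ∎

Call a sequence $(u_n)$ *almost fixed* if it lies in some $X_d$ and $Tu_n-u_n\to0$. Such a sequence is bounded. Its subsequences and its translates $(\tau_{k_n}u_n)$ are again almost fixed. By (9), every orbit $(T^nu)$ with $u\in X$ is almost fixed.

**Lemma 5.** *Let $(u_n)$ be almost fixed.*

*(i) If $u_n\rightharpoonup v$, then $v\in K\cup\{0\}$.*

*(ii) If $(u_n-v)$ vanishes, then $u_n\to v$ and $v\in K$.*

*(iii) Suitable translates of a subsequence converge weakly to a point of $K$.*

*Proof.* Part (i) follows from the weak continuity of $T$.

For (ii), put $z_n=u_n-v\in E^+$. Lifts $w_n$ of $u_n$ are bounded, as in Lemma 3. By (S2),
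$$\|z_n\|^2=\langle u_n-Tu_n,z_n\rangle+I'(w_n)z_n-\langle v,z_n\rangle\to0 .$$
So $\|v\|\ge r$, and $v\in K$ by (i).

By (ii) with $v=0$, the sequence $(u_n)$ does not vanish. Together with (i), this gives (iii). ∎

## 4. Ground states

**Proof of (a).** Let $c=\inf_XJ\ge0$, and take $u_n\in X$ with $J(u_n)\to c$. Since $Tu_n\in X$, (7) gives $\frac12\|Tu_n-u_n\|^2\le J(u_n)-c$. So $(u_n)$ is almost fixed.

By Lemmas 5(iii) and 3, we may assume that $u_n\rightharpoonup u\in K$, and that lifts $w_n$ converge weakly and almost everywhere to a lift $w$ of $u$. Then $w$ is a nonzero solution. By Fatou's lemma,
$$\Phi(w)=\int_\Omega\widetilde F(x,w)\le\liminf\int_\Omega\widetilde F(x,w_n)=\liminf\big(\Phi(w_n)-\tfrac12\Phi'(w_n)w_n\big)=c .$$

Since $K\subset X$, every solution $z$ with $z^+\ne0$ has $\Phi(z)\ge c$. Any other solution is a lift of $0$ and has energy $0$. If there is a nonzero solution of the latter kind, it is a ground state. Otherwise $w$ is a ground state. ∎

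*Remark.* Under the hypotheses of [PKS], the ground state is $w$. Indeed, a lift $z$ of $0$ has $\Gamma(z)=0$, so $z\in E^0$ and $F(x,z)=0$ almost everywhere, and those hypotheses force $z=0$.

Also, $c=J(u)\ge J(su)\ge\Phi(su)>0$ for small $s>0$. Finally, $c$ is the minimum of $\Phi$ on the Nehari–Pankov set. That set consists of the lifts of those $v\neq0$ with $\langle Tv-v,v\rangle=0$. The ray through such a $v$ meets $X$ by Lemma 4(i), so $J(v)\ge c$ by (8).

## 5. Infinitely many solutions

From now on $f$ is odd in $t$. Fix an orthonormal basis $(\varphi_i)_{i\ge1}$ of $E^+$.

**Lemma 6.** *Suppose that $J<d$ on $K$, and that every orbit in $X$ has a subsequence converging to a point of $K$. Let $\psi:E^+\to\mathbb R^m$ be odd and continuous, and let $\varepsilon>0$. Then some $u\in X_d$ satisfies $\psi(u)=0$ and $\|Tu-u\|\le\varepsilon$.*

*Proof.* Choose a positive integer $L\ge2d/\varepsilon^2$ and a subspace $W\subset E^+$ of dimension $mL+1$. The open sets $\{J\circ T^n<d\}$ increase with $n$, and by hypothesis they cover $X$. Since $X\cap W$ is compact, $T^n(X\cap W)\subset X_d$ for some $n$.

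By Lemma 4(i) and (S3), the odd continuous map
$$y\mapsto\big(\psi(T^ny),\psi(T^{n+1}y),\dots,\psi(T^{n+L-1}y)\big)\in\mathbb R^{mL}$$
has a zero $y\in X\cap W$. By (9), one of the $L$ points $u=T^{n+j}y$, $0\le j<L$, satisfies $\|Tu-u\|^2\le2d/L\le\varepsilon^2$. ∎

### Proof of (c)

In setting (B), vanishing means weak convergence to $0$. So by Lemma 5(ii), every almost fixed sequence has a subsequence converging to a point of $K$.

Suppose that $J<d$ on $K$ for some $d$. Lemma 6 then gives $u_m\in X_d$ orthogonal to $\varphi_1,\dots,\varphi_m$ with $\|Tu_m-u_m\|\le1/m$. This sequence is almost fixed and tends weakly to $0\notin K$, a contradiction.

Hence there are $u_n\in K$ with $J(u_n)$ strictly increasing to $\infty$. By (8) and evenness, $J$ takes the same value at proportional points of $K$. So lifts $w_n$ of $u_n$ are pairwise non-proportional solutions. By (F1),
$$J(u_n)=\Phi(w_n)\le\tfrac12\int_\Omega f(x,w_n)w_n\le C|\Omega|\big(\|w_n\|_{L^\infty}+\|w_n\|_{L^\infty}^p\big),$$
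so $\|w_n\|_{L^\infty}\to\infty$. ∎

### Proof of (b)

Suppose (b) is false. Then all solutions lie on the translates of finitely many lines through $0$. Projecting to $E^+$, we see that $K$ lies on the translates of finitely many distinct lines $\mathbb Re_1,\dots,\mathbb Re_l\subset E^+$. Put
$$S_j=K\cap\{se_j:s>0\},\qquad S=S_1\cup\dots\cup S_l .$$
Each $S_j$ is compact by Lemma 4(i). Moreover,
$$S\cap(-S)=\emptyset,\qquad K=\bigcup_{k\in\mathbb Z^N}\tau_k(S\cup-S).$$
In particular $J<d$ on $K$ for some $d$. We shall contradict Lemma 6.

**Step 1: a function that detects $\pm S$.** Consider the norm $|u|_*=\sum_i2^{-i}|\langle u,\varphi_i\rangle|\le\|u\|$ on $E^+$. Weakly convergent sequences converge in this norm.

Each compact set $\pm\tau_kS_j$ is the intersection of $K$ with a ray from $0$. It is therefore either contained in $S$ or disjoint from $S$. As $|k|\to\infty$, these sets shrink to $0\notin S$ in the norm $|\cdot|_*$, because $\tau_ke_j\rightharpoonup0$. Hence the $|\cdot|_*$-distance from $S$ to $(K\cup\{0\})\setminus S$ is positive. Call it $3\delta$.

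Take a continuous $\theta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,\infty)$. Put
$$\beta(u)=\theta\big(\operatorname{dist}_*(u,S)\big)-\theta\big(\operatorname{dist}_*(-u,S)\big).$$
Then $\beta:E^+\to[-1,1]$ is odd and continuous. It equals $\pm1$ on $\pm S$ and $0$ on the rest of $K\cup\{0\}$. It is constant on a $|\cdot|_*$-neighbourhood of each point of $K\cup\{0\}$, so
$$v_n\rightharpoonup v\in K\cup\{0\}\quad\Longrightarrow\quad\beta(v_n)=\beta(v)\ \text{ for all large }n. \tag{11}$$
Define the *label* of $u\in E^+$ to be
$$b(u)=\big(\beta(\tau_ku)\big)_{k\in\mathbb Z^N}.$$
By (11) with $v=0$, every label has finite support.

**Step 2: for every almost fixed sequence $(u_n)$ and all large $n$,**
$$b(Tu_n)=b(u_n)\in\{-1,0,1\}^{\mathbb Z^N}\qquad\text{and}\qquad b(u_n)\ne0. \tag{12}$$

Suppose the first assertion fails along a subsequence, at coordinates $k_n$. By Lemma 5(i), along a further subsequence $\tau_{k_n}u_n$ and $\tau_{k_n}Tu_n$ have a common weak limit $v\in K\cup\{0\}$. By (11), the $k_n$-th coordinates of both labels eventually equal $\beta(v)\in\{-1,0,1\}$, a contradiction.

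Suppose $b(u_n)=0$ along a subsequence. By Lemma 5(iii), translates of a further subsequence converge weakly to some $v\in K$. After one more translation, $v\in S\cup-S$. Then $\beta(v)\neq0$, contradicting (11).

**Step 3: every orbit in $X$ has a subsequence converging to a point of $K$.**

Let $u_n=T^nu$ with $u\in X$. By (12), the label $b(u_n)$ is eventually constant. Let $\Sigma\subset\mathbb Z^N$ be the finite support of this constant label. Pass to a subsequence with $u_n\rightharpoonup v$. By Lemma 5(ii), it suffices to show that $(u_n-v)$ vanishes.

If it does not, then $\tau_{k_n}(u_n-v)\rightharpoonup v'\ne0$ along a further subsequence. Since $u_n-v\rightharpoonup0$, we must have $|k_n|\to\infty$. Hence $\tau_{k_n}u_n\rightharpoonup v'$, and $v'\in K$ by Lemma 5(i). Adding a fixed vector to all $k_n$, we may assume $v'\in S\cup-S$. Then (11) gives $k_n\in\Sigma$ for all large $n$, which is impossible.

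**Step 4: the contradiction.** Enumerate $\mathbb Z^N$ as $k(1),k(2),\dots$ and put
$$\psi(u)=\sum_{i\ge1}3^{-i}\beta(\tau_{k(i)}u).$$
This function is odd and continuous. By Step 3, Lemma 6 applies. Taking $\varepsilon=1/n$, we obtain an almost fixed sequence with $\psi(u_n)=0$ for all $n$.

By (12), for large $n$ the coefficients in the series $\psi(u_n)$ lie in $\{-1,0,1\}$ and are not all zero. Since $3^{-i}>\sum_{j>i}3^{-j}$, the first nonzero term outweighs the rest. So $\psi(u_n)\ne0$, a contradiction. ∎
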